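\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\Pol}{\mathcal P}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathbb C}
\newcommand{\ad}{\operatorname{ad}}

\title{A short proof of the Poisson criterion\\ for spin symbol correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rios and Straume determined which sequences of symbol correspondences for
spin-$j$ systems produce the Poisson algebra of the $2$-sphere as
$j\to\infty$. We give a short, self-contained proof of their theorem,
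including its anti-Poisson and pure-Poisson cases. The proof rests on one
observation: modulo $(2j+1)^{-2}$, the symmetrized product of polynomials in
the rescaled spin operators is associative, so these operators satisfy the
defining relations of the classical algebra. It uses no $6j$ symbols,
coherent states or asymptotics of integrals. The two-term expansion of the
Wigner product symbol, on which the original proof was based, follows as a
corollary.
\end{abstract}

\section{Introduction}

The representation of spin operators by functions on the sphere goes back to
Stratonovich \cite{Str}, and was developed by Berezin \cite{Ber} and by
V\'arilly and Gracia-Bond\'{\i}a \cite{VGB}. Closely related matrix models of
the sphere were introduced by Hoppe \cite{Hop} and Madore \cite{Mad}. In each
case the matrix product induces a noncommutative product of functions, and one
asks whether classical mechanics is recovered from it at large spin.

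Rios and Straume \cite{RS} answered this question for all equivariant
correspondences at once. A correspondence for spin $j=n/2$ is described by
nonzero real numbers $c^n_1,\dots,c^n_n$. The culminating theorem of their
monograph (Theorem 8.2.21 in the printed edition) says that the pointwise
product and the Poisson bracket emerge in the limit exactly when $c^n_l\to1$
for every $l$. It also characterizes the sequences for which the bracket
emerges with the opposite sign, and those for which the anticommutator has no
correction of order $1/n$.

The proof in \cite{RS} passes through explicit formulae. The matrix product,
the pointwise product and the Poisson bracket are each decomposed into Wigner
symbols. Racah's formula for the $6j$ symbol is then expanded, and the first
two terms are identified with the classical coefficients, following Brussaard
and Tolhoek \cite{BT} and Freidel and Krasnov \cite{FK}. In the arXiv version
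of \cite{RS}, one alternating sum needed for this identification is checked by
computer but not proved.

Other routes to the classical limit are known. Donnelly, Freidel, Moosavian
and Speranza \cite{DFMS} expand the $6j$ symbol to any order. Li, Braun and
Garg \cite{LBG} compute the coherent-state symbols of the tensor operators and
expand a nearly Gaussian integral kernel. Zueco and Calvo \cite{ZC} describe
multiplication by a spin component through explicit Bopp operators. There is
also the general theory of Toeplitz quantization \cite{BMS}. Most recently,
Alc\^antara and Rios \cite{AR} obtained Poisson criteria for $SU(3)$ without
Wigner symbols, by pulling the correspondences back to the enveloping algebra
and comparing them with Berezin's, whose limit is given by Karabegov's method
\cite{Kar}.

Like \cite{AR}, we work in a single algebra that serves all $n$. But we do not
start from a correspondence whose limit is already known. We use instead the
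identity
\begin{equation}\label{assoc}
(A\circ B)\circ C-A\circ(B\circ C)=\tfrac14\,[B,[A,C]],
\qquad A\circ B=\tfrac12(AB+BA),
\end{equation}
valid in every associative algebra. Each commutator of rescaled spin operators
carries a factor $h=1/(n+1)$, so $\circ$ is associative modulo $h^2$. The
universal property of the polynomial ring then gives a homomorphism from the
functions on the sphere, and taking its trace gives the normalization
constants. Thus neither the structure constants nor the norms of the tensor
operators have to be computed.

The ingredients are not new. Identity (\ref{assoc}) is the classical relation
behind the notion of a Jordan--Lie algebra, in which Poisson algebras form the
associative case \cite{GP,Lan}, and the symmetrized product has been considered
for higher fuzzy spheres in \cite{HR}. The map $Q$ below is, up to scaling,
Hoppe's quantization of spherical harmonics \cite{Hop}, and the parameter
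$1/(n+1)$ appears in \cite{FK,LBG}. The theorems are those of \cite{RS}. Our
contribution is the proof.

The paper is organized as follows. Section 2 fixes notation. In Section 3 we
obtain the expansion of an arbitrary twisted product, and in Section 4 we
deduce the criterion, Theorem \ref{main}. This completes the proof. Section 5
recovers the asymptotics of the Wigner product symbol, with one classical
computation left to the Appendix.

\section{Preliminaries}

This section recalls the textbook facts about $SU(2)$ that we need, for which
we refer to \cite{VMK}, and the definitions of \cite{RS}.

\subsection{The classical and the quantum spin systems}

Let $\Pol=\C[x_1,x_2,x_3]/(x_1^2+x_2^2+x_3^2-1)$ be the algebra of polynomial
functions on $S^2$, with the Poisson bracket determined by
$\{x_a,x_b\}=\epsilon_{abc}x_c$. We write $\int$ for the mean value over
$S^2$, and set
\[
\|f\|^2=\textstyle\int|f|^2,\qquad u=x_1+ix_2,\qquad v=x_1-ix_2 .
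\]
Rotations are generated by the operators $L_a=i\{x_a,\cdot\}$, with lowering
operator $L_-=i\{v,\cdot\}$. Under this action $\Pol$ is the orthogonal sum of
the spaces $\Pol_l$ of spherical harmonics of degree $l\ge0$. The space
$\Pol_l$ is irreducible of spin $l$, has highest weight vector $u^l$, and has
the basis $L_-^ku^l$, $0\le k\le 2l$. The polynomials of degree at most $d$
form the space $\Pol_{\le d}=\Pol_0\oplus\dots\oplus\Pol_d$.

For $n=2j\ge1$, the spin operators are Hermitian matrices
$J_a\in M_\C(n+1)$, with eigenvalues in $[-j,j]$, such that
\[
[J_a,J_b]=i\epsilon_{abc}J_c,\qquad J_1^2+J_2^2+J_3^2=j(j+1).
\]
We set $J_\pm=J_1\pm iJ_2$, $\tau=\operatorname{trace}/(n+1)$ and
$\|A\|^2=\tau(A^*A)$. Both $|\tau(A)|$ and $\|A\|$ are at most the operator
norm of $A$. Rotations act by conjugation, with generators $\ad J_a$, and
$M_\C(n+1)$ is the orthogonal sum of irreducible subspaces $\M_0,\dots,\M_n$.
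The space $\M_l$ has spin $l$ and highest weight vector $J_+^l$, while
$J_+^l=0$ for $l>n$. Since matrix multiplication is equivariant, the
Clebsch--Gordan series gives
\begin{equation}\label{CG}
\M_k\M_l\subset\M_0\oplus\dots\oplus\M_{k+l}\qquad(k+l\le n).
\end{equation}

\subsection{Symbol correspondences and twisted products}

\begin{definition}
A \emph{spin-$j$ symbol correspondence} is an injective, linear,
$SO(3)$-equivariant map $W:M_\C(n+1)\to C^\infty_\C(S^2)$ such that
$W(A^*)=\overline{W(A)}$ and $\int W(A)=\tau(A)$.
\end{definition}

By Schur's lemma, $W$ maps $\M_l$ onto $\Pol_l$ and is determined by the
nonzero numbers $c^n_l$ in
\begin{equation}\label{char}
W\left(\frac{J_+^l}{\|J_+^l\|}\right)=c^n_l\,\frac{u^l}{\|u^l\|},
\qquad 0\le l\le n .
\end{equation}
These are the \emph{characteristic numbers} of $W$. They are real, and
$c^n_0=1$. The choice $c^n_l\equiv1$ gives the \emph{standard
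Stratonovich--Weyl correspondence}.

\begin{remark}\label{conv}
In \cite{RS} the same numbers appear in the rule
$\sqrt{n+1}\,\mathbf e^j(l,m)\mapsto c^n_lY_l^m$, for the standard bases of
$\M_l$ and $\Pol_l$. This agrees with (\ref{char}), because
$\sqrt{n+1}\,\mathbf e^j(l,l)=(-1)^lJ_+^l/\|J_+^l\|$ and
$Y_l^l=(-1)^lu^l/\|u^l\|$.
\end{remark}

\begin{definition}
The \emph{twisted product} of $W$ is the product on $\Pol_{\le n}$ given by
$W(A)\star W(B)=W(AB)$. We write
\[
[f,g]_\star=f\star g-g\star f,\qquad [[f,g]]_\star=f\star g+g\star f .
\]
The twisted product of the standard correspondence is denoted by $\star_1$.
\end{definition}

\section{Asymptotics of twisted products at fixed degree}

We now treat all spins simultaneously. Throughout, $h=1/(n+1)$, and the symbols
$O$ and $o$ refer to $n\to\infty$ with all degrees fixed.

\subsection{The spin operators modulo $h^2$}

Put $X_a=2hJ_a$, $U=X_1+iX_2$ and $V=X_1-iX_2=U^*$. Since
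$4j(j+1)=(n+1)^2-1$, we have
\begin{equation}\label{rel}
[X_a,X_b]=2ih\,\epsilon_{abc}X_c,\qquad X_1^2+X_2^2+X_3^2=1-h^2 .
\end{equation}
Regard $h,X_1,X_2,X_3$ as sequences of matrices indexed by $n$, and let $\A$ be
the unital algebra that they generate under termwise operations. Every element
of $\A$ is bounded in operator norm, because the generators are.

The element $h$ is central, and by (\ref{rel}) the generators commute modulo
$h\A$. Hence $[\A,\A]\subset h\A$, and $\A$ is closed under both operations
\[
A\circ B=\frac{AB+BA}{2},\qquad \{A,B\}=\frac{AB-BA}{2ih}.
\]
Both are $\C[h]$-bilinear, so they descend to the quotient $\A/h^2\A$.

\begin{lemma}\label{key}
There is a linear map $T:\Pol\to\A/h^2\A$ such that $T1=1$, $Tx_a=X_a$, and
\[
T(fg)=Tf\circ Tg,\qquad T\{f,g\}=\{Tf,Tg\}\qquad\text{for all }f,g\in\Pol .
\]
\end{lemma}

\begin{proof}
Expanding the products gives (\ref{assoc}), which now reads
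\[
(A\circ B)\circ C-A\circ(B\circ C)=-h^2\{B,\{A,C\}\}\in h^2\A .
\]
So $(\A/h^2\A,\circ)$ is a commutative, associative, unital algebra. In this
algebra $\sum_aX_a\circ X_a=1$, by (\ref{rel}). Therefore $x_a\mapsto X_a$
extends to a homomorphism $T$ of unital algebras.

The bracket $\{A,\cdot\}$ is a derivation of the matrix product, hence of
$\circ$. Thus the skew-symmetric bilinear map $D(f,g)=T\{f,g\}-\{Tf,Tg\}$
satisfies
\[
D(f,g_1g_2)=D(f,g_1)\circ Tg_2+Tg_1\circ D(f,g_2).
\]
By (\ref{rel}) it vanishes on pairs of coordinates, so it vanishes identically.
\end{proof}

To compare $T$ with a symbol correspondence we need an equivariant
representative. Let $Q_n:\Pol\to M_\C(n+1)$ be the equivariant linear map with
$Q_n(u^l)=U^l$ for all $l\ge0$. It maps $\Pol_l$ onto $\M_l$ if $l\le n$, and
to zero otherwise, and $Q_nx_a=X_a$. By Schur's lemma,
\begin{equation}\label{kappa}
\|Q_nf\|=\kappa_l\|f\|\quad\text{for }f\in\Pol_l,
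\qquad\text{where }\ \kappa_l=\kappa^n_l=\|U^l\|/\|u^l\| .
\end{equation}
We write $Qf$ for the sequence $(Q_nf)_n$.

\begin{lemma}\label{lift}
For each $f\in\Pol$, the sequence $Qf$ lies in $\A$, and its class modulo
$h^2\A$ is $Tf$. Moreover, $\kappa_l=1+O(h^2)$ for each $l$.
\end{lemma}

\begin{proof}
We have $T(u^l)=U\circ\dots\circ U=U^l$, and likewise $T(v^l)=V^l$. Also
$\ad J_-=i\{V,\cdot\}$. So $Q$, by equivariance, and $T$, by Lemma \ref{key},
both send the basis vector $L_-^ku^l$ to $(i\{V,\cdot\})^kU^l$. This proves the
first claim.

It follows that $V^l\circ U^l-Q(v^lu^l)\in h^2\A$, since both terms represent
$T(v^lu^l)$. Now $\tau(Q_nf)=\int f$ for every $f\in\Pol$, because the two sides
agree on constants and vanish on the nontrivial irreducible summands. Applying
$\tau$, we get $\|U^l\|^2=\|u^l\|^2+O(h^2)$.
\end{proof}

\subsection{The expansion of a general twisted product}

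Let $W$ be any spin-$j$ symbol correspondence. By (\ref{char}), (\ref{kappa})
and equivariance, the operator $\Gamma=WQ_n$ on $\Pol_{\le n}$ is a scalar on
each summand:
\begin{equation}\label{gamma}
\Gamma|_{\Pol_l}=\gamma_l,\qquad \gamma_l=c^n_l\,\kappa_l=c^n_l\,(1+O(h^2)).
\end{equation}
In particular,
\begin{equation}\label{star}
f\star g=\frac{W(Q_nf\cdot Q_ng)}{\gamma_k\gamma_l}
\qquad(f\in\Pol_k,\ g\in\Pol_l,\ \ k,l\le n).
\end{equation}

\begin{theorem}\label{expansion}
Let $f\in\Pol_k$ and $g\in\Pol_l$. There are uniformly bounded sequences
$r_n,s_n\in\Pol_{\le k+l}$, $n\ge k+l$, such that for every symbol
correspondence
\[
[[f,g]]_\star=\frac{2}{\gamma_k\gamma_l}\,\Gamma\big(fg+h^2r_n\big),\qquad
[f,g]_\star=\frac{2ih}{\gamma_k\gamma_l}\,\Gamma\big(\{f,g\}+h^2s_n\big).
\]
\end{theorem}

\begin{proof}
By Lemmas \ref{key} and \ref{lift}, there are $R,S\in\A$ with
\[
Qf\circ Qg=Q(fg)+h^2R,\qquad \{Qf,Qg\}=Q\{f,g\}+h^2S .
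\]
Let $n\ge k+l$. By (\ref{CG}), and since $fg$ and $\{f,g\}$ have degree at most
$k+l$, the matrices $R_n$ and $S_n$ lie in $\M_0\oplus\dots\oplus\M_{k+l}$. So
$R_n=Q_nr_n$ and $S_n=Q_ns_n$ with $r_n,s_n\in\Pol_{\le k+l}$. The norms
$\|R_n\|$ and $\|S_n\|$ are bounded and $\kappa_0,\dots,\kappa_{k+l}\to1$, so
$\|r_n\|$ and $\|s_n\|$ are bounded, by (\ref{kappa}) and orthogonality. As
$\Pol_{\le k+l}$ is finite dimensional, they are bounded in the supremum norm
too. It remains to apply $W$ and use (\ref{star}).
\end{proof}

For the standard correspondence $\gamma_l=1+O(h^2)$, and bilinearity gives:

\begin{corollary}\label{standard}
For all $f,g\in\Pol$ we have, uniformly on $S^2$,
\[
f\star_1g=fg+ih\{f,g\}+O(h^2),\qquad [f,g]_{\star_1}=2ih\{f,g\}+O(h^3).
\]
\end{corollary}

\begin{remark}
The choice of scale matters. With $2J_a/n$ in place of $X_a$, the sum of
squares would be $1+2/n$, and the equation of the sphere would fail at first
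order.
\end{remark}

\section{Correspondence sequences of Poisson and anti-Poisson type}

We now choose one symbol correspondence for each $n$, with no relation assumed
between the choices. The following terminology is that of \cite{RS}, where the
conditions are stated, equivalently, for pairs of spherical harmonics.

\begin{definition}\label{types}
A sequence of symbol correspondences is of \emph{Poisson type} if, for all
$f,g\in\Pol$ and uniformly on $S^2$,
\[
\mathrm{(i)}\ \ [f,g]_\star\to0,\qquad
\mathrm{(ii)}\ \ [[f,g]]_\star\to2fg,\qquad
\mathrm{(iii)}\ \ n[f,g]_\star\to2i\{f,g\}.
\]
It is of \emph{anti-Poisson type} if the same holds with $-2i\{f,g\}$ in
{\rm(iii)}. Either type is called \emph{pure} if, in addition,
\[
\mathrm{(iv)}\ \ n\big([[f,g]]_\star-2fg\big)\to0 .
\]
\end{definition}

\begin{theorem}[\cite{RS}]\label{main}
A sequence of symbol correspondences with characteristic numbers $c^n_l$ is
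\begin{itemize}
\item[{\rm(a)}] of Poisson type if and only if $c^n_l\to1$ for every $l$;
\item[{\rm(b)}] of pure-Poisson type if and only if $n(c^n_l-1)\to0$ for every
$l$;
\item[{\rm(c)}] of anti-Poisson type if and only if $c^n_l\to(-1)^l$ for every
$l$, and of pure-anti-Poisson type if and only if $n(c^n_l-(-1)^l)\to0$ for
every $l$.
\end{itemize}
\end{theorem}

\begin{proof}
By (\ref{gamma}), the conditions in (a) and (b) are equivalent to
$\gamma_l\to1$ and to $\gamma_l=1+o(1/n)$, respectively, for every $l$.

\smallskip
\emph{Sufficiency.} If all the $\gamma$'s tend to $1$, then
$\Gamma/(\gamma_k\gamma_l)$ tends to the identity on $\Pol_{\le k+l}$. Since
$nh\to1$, Theorem \ref{expansion} gives (i)--(iii). If they are all
$1+o(1/n)$, this operator differs from the identity by $o(1/n)$, and (iv)
follows as well.

\smallskip
\emph{Necessity.} From (\ref{rel}) and (\ref{star}) we read off three exact
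formulae, the second for $n>l$:
\[
[x_1,x_2]_\star=\frac{2ih}{\gamma_1}\,x_3,\qquad
u\star u^l=u^l\star u=\frac{\gamma_{l+1}}{\gamma_1\gamma_l}\,u^{l+1},\qquad
\sum_ax_a\star x_a=\frac{1-h^2}{\gamma_1^2}.
\]
Suppose the sequence is of Poisson type. The first formula and (iii) give
$\gamma_1\to1$. The second and (ii) give
$\gamma_{l+1}/(\gamma_1\gamma_l)\to1$. By induction, $\gamma_l\to1$ for every
$l$.

Suppose that (iv) also holds. The third formula gives $\gamma_1^2=1+o(1/n)$,
and so $\gamma_1=1+o(1/n)$, because $\gamma_1\to1$. The second gives
$\gamma_{l+1}/(\gamma_1\gamma_l)=1+o(1/n)$. By induction, $\gamma_l=1+o(1/n)$
for every $l$. This proves (a) and (b).

\smallskip
\emph{The anti-Poisson case.} Let $(\sigma f)(x)=f(-x)$. The involution $\sigma$
equals $(-1)^l$ on $\Pol_l$, preserves pointwise products, and satisfies
$\{\sigma f,\sigma g\}=-\sigma\{f,g\}$. The correspondence $\sigma W$ has
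characteristic numbers $(-1)^lc^n_l$ and twisted product
$\sigma(\sigma f\star\sigma g)$. Hence a sequence $(W)$ is of (pure)
anti-Poisson type exactly when $(\sigma W)$ is of (pure) Poisson type, and (c)
follows from (a) and (b).
\end{proof}

\section{Asymptotics of the Wigner product symbol}

In \cite{RS}, Theorem \ref{main} is derived from an expansion of the structure
constants of the matrix product. For completeness we show that this expansion
follows from Corollary \ref{standard}. Nothing in this section was used above.

Let $l_1,l_2,l$ be nonnegative integers with $|l_1-l_2|\le l\le l_1+l_2$. Put
$t=l_1+l_2+l$, $q=\lfloor t/2\rfloor$, and
\begin{gather*}
\Delta(l_1,l_2,l)=\sqrt{\frac{(t-2l_1)!\,(t-2l_2)!\,(t-2l)!}{(t+1)!}},\qquad
N_l=\sqrt{\frac{(2l_1+1)(2l_2+1)}{2l+1}},\\
G(l_1,l_2,l)=(-1)^{q-l}\sqrt{2l+1}\;\Delta(l_1,l_2,l)\,
\frac{q!}{(q-l_1)!\,(q-l_2)!\,(q-l)!}.
\end{gather*}
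We use the Clebsch--Gordan coefficients $C^{l_1,l_2,l}_{m_1,m_2,m}$, with
$m=m_1+m_2$, and the spherical harmonics $Y_l^m$ with Condon--Shortley phases
and $\|Y_l^m\|=1$. Gaunt's classical formula \cite[\S\S5.6, 8.5]{VMK} states
that
\begin{equation}\label{gaunt}
Y_{l_1}^{m_1}Y_{l_2}^{m_2}=\sum_lN_l\,C^{l_1,l_2,l}_{m_1,m_2,m}\,
C^{l_1,l_2,l}_{0,0,0}\,Y_l^m,\qquad
C^{l_1,l_2,l}_{0,0,0}=
\begin{cases}G(l_1,l_2,l),&t\text{ even},\\ 0,&t\text{ odd}.\end{cases}
\end{equation}
Its counterpart for the bracket is due to Freidel and Krasnov. We give a short
derivation in the Appendix.

\begin{proposition}[\cite{FK}]\label{bracket}
Let $P(l_1,l_2,l)=-(t+1)\,G(l_1,l_2,l)$ for $t$ odd, and $P(l_1,l_2,l)=0$ for
$t$ even. Then
\begin{equation}\label{fk}
i\{Y_{l_1}^{m_1},Y_{l_2}^{m_2}\}
=\sum_lN_l\,C^{l_1,l_2,l}_{m_1,m_2,m}\,P(l_1,l_2,l)\,Y_l^m .
\end{equation}
\end{proposition}

The \emph{Wigner product symbol} of \cite{RS} is the array in
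\[
\mathbf e^j(l_1,m_1)\,\mathbf e^j(l_2,m_2)=\sum_l(-1)^{n+m}
\begin{bmatrix}l_1&l_2&l\\ m_1&m_2&-m\end{bmatrix}\![j]\ \mathbf e^j(l,m).
\]

\begin{corollary}[{\cite[Theorem 8.1.1]{RS}}]\label{wigner}
For fixed $l_1,l_2,l$ and $n\to\infty$,
\[
(-1)^{n+m}\,\frac{\sqrt{n+1}}{N_l}
\begin{bmatrix}l_1&l_2&l\\ m_1&m_2&-m\end{bmatrix}\![j]
=C^{l_1,l_2,l}_{m_1,m_2,m}
\left(C^{l_1,l_2,l}_{0,0,0}+\frac{P(l_1,l_2,l)}{n+1}\right)+O(n^{-2}).
\]
The denominator $n+1$ on the right may be replaced by $n$ or by
$2\sqrt{j(j+1)}$.
\end{corollary}

\begin{proof}
By Remark \ref{conv}, $N_l$ times the left side is the coefficient of $Y_l^m$
in $Y_{l_1}^{m_1}\star_1Y_{l_2}^{m_2}$. Take this coefficient in Corollary
\ref{standard}, and use (\ref{gaunt}) and (\ref{fk}). The reciprocals of the
three denominators differ by $O(n^{-2})$.
\end{proof}

\begin{remark}
The alternating sum mentioned in the Introduction does not occur in this
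proof. As in \cite{RS}, all degrees are fixed, and we make no claim about
degrees that grow with $n$.
\end{remark}

\appendix
\section{Appendix: a proof of Proposition \ref{bracket}}

The Poisson bracket is an equivariant bilinear map, so by the Wigner--Eckart
theorem (\ref{fk}) holds with some numbers $p(l_1,l_2,l)$ in place of
$P(l_1,l_2,l)$. We determine them from the single case $m_1=l_1$, $m_2=-l_2$.
Write $a=l_1$ and $b=l_2$. If $b=0$, the bracket vanishes and $t$ is even, so
$p=P=0$. Assume then that $b\ge1$.

We need the following standard formulae \cite[Chapters 5 and 8]{VMK}:
\begin{gather*}
Y_b^{-b}=\sqrt{\frac{2b+1}{2b}}\;v\,Y_{b-1}^{1-b},\qquad
L_-Y_l^{m+1}=\sqrt{(l+m+1)(l-m)}\;Y_l^m,\\
C^{a,b,l}_{a,-b,a-b}=\sqrt{\frac{(2l+1)\,(2a)!\,(2b)!}{(a+b+l+1)!\,(a+b-l)!}}\ne0 .
\end{gather*}
Since $L_-=i\{v,\cdot\}$ is a derivation that kills $v$, we have
$i\{u^a,v^b\}=-b\,L_-(u^av^{b-1})$. After normalization this reads
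\[
i\{Y_a^a,Y_b^{-b}\}=-b\sqrt{\frac{2b+1}{2b}}\;L_-\big(Y_a^a\,Y_{b-1}^{1-b}\big).
\]
Expand the right side by (\ref{gaunt}) and compare coefficients of
$Y_l^{a-b}$. If $t=a+b+l$ is even, no such term occurs on the right, so $p=0$.
If $t=2q+1$, then $(a,b-1,l)$ satisfies the triangle inequalities, and
\[
C^{a,b,l}_{a,-b,a-b}\;p(a,b,l)=-\tfrac12\sqrt{2b(2b-1)(l+a-b+1)(l-a+b)}\;
C^{a,b-1,l}_{a,1-b,a-b+1}\;G(a,b-1,l).
\]
The coefficient $C$ on the right is $\sqrt{(t+1)(a+b-l)/(2b(2b-1))}$ times the
one on the left. Therefore
\[
p(a,b,l)=-\tfrac12\sqrt{(t+1)(a+b-l)(l+a-b+1)(l-a+b)}\;G(a,b-1,l).
\]
By the definition of $\Delta$, this square root times $\Delta(a,b-1,l)$ equals
$(t+1)(l+a-b+1)\,\Delta(a,b,l)$. Finally, the factor $(l+a-b+1)/2=q-b+1$ turns
the denominator $(q-b+1)!$ of $G(a,b-1,l)$ into $(q-b)!$. Hence
$p(a,b,l)=-(t+1)\,G(a,b,l)=P(a,b,l)$. \qed

\end{document}
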